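\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Relative algebraic reductions]{Relative algebraic reductions of compact complex manifolds need not exist.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Some notation and terminology.}

Manifolds are complex and connected. A \emph{fibration} $f:X\to Y$ is a surjective holomorphic map with connected fibres between compact manifolds, and $X_y:=f^{-1}(y)$. A property holds for \emph{general} $y$ if it holds off a countable union of proper analytic subsets of $Y$. The class $\mathcal C$ consists of the compact complex spaces bimeromorphic to a K\"ahler manifold.

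The \emph{algebraic dimension} $a(F)$ of a compact manifold $F$ is the transcendence degree of its field of meromorphic functions. An \emph{algebraic reduction} of $F$ is a dominant meromorphic map to a projective manifold which induces an isomorphism of these fields (\cite{U}).

A \emph{base change} of $f$ is given by a surjective holomorphic map $Y'\to Y$, with $Y'$ a compact manifold of any dimension. We write $X_{Y'}\to Y'$ for a desingularisation of the main component of $X\times_YY'$, chosen to be an isomorphism over the regular values of $f$.

Each compact manifold is given a Hermitian metric, with which volumes of analytic subsets are measured. Whether a set of volumes is bounded does not depend on this choice.

\section{Introduction: reductions of fibrations outside the class $\mathcal C$.}

Every compact complex manifold has an algebraic reduction. Its fibres may again carry nonconstant meromorphic functions, and one would like to reduce them in turn, all at once.

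\begin{definition}\label{d rel}
A relative algebraic reduction of a fibration $f:X\to Y$ is a factorisation $f=h\circ g$, where $g:X\dashrightarrow A$ is a dominant meromorphic map to a compact manifold and $h:A\to Y$ is holomorphic, such that $g$ induces an algebraic reduction of $X_y$ (up to bimeromorphic equivalence) for general $y$.

The relative version of any other canonical map, such as the Albanese map, is defined in the same way.
\end{definition}

For $X\in\mathcal C$, relative algebraic reductions exist by theorems of Campana (\cite{Ca81}) and Fujiki (\cite{F1}). So do relative Albanese maps (\cite{F1}, \cite{Ca85}), and relative Kummer and semi-simple reductions (\cite{F2}, \cite{F3}). The structure theory of the class $\mathcal C$ is built by iterating these maps. Their constructions use the compactness of the components of cycle spaces, which fails for arbitrary $X$.

\begin{question}\label{q main}
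Does every fibration of compact complex manifolds have a relative algebraic reduction?
\end{question}

Two known results point in opposite directions.

$\bullet$ An algebraic reduction involves only divisors, and the components of the space of divisors of a compact manifold are compact without any K\"ahler assumption (\cite{F4}).

$\bullet$ Over a noncompact base, the algebraic dimension of the fibres can drop under specialisation (Fujiki--Pontecorvo \cite{FP}), and curves in the fibres can have unbounded area (Dloussky--Teleman \cite{DT}). These are local families of surfaces of class VII.

We know of no earlier answer for a compact total space. We show that the answer is negative, in the lowest possible dimension, with K\"ahler general fibres, and for the fibration one needs first, the algebraic reduction of $X$ itself.

\begin{theorem}\label{t tori}
There is a compact complex threefold $X$, with a fibration $f:X\to\PP^1$, such that:

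1. $K_X$ is trivial, and $f$ is the algebraic reduction of $X$.

2. The general fibre of $f$ is a complex torus of algebraic dimension $1$.

3. Neither $f$, nor any of its base changes, has a relative algebraic reduction.
\end{theorem}

The tower of iterated algebraic reductions of $X$ thus has no second step. The fundamental group is not responsible for this:

\begin{theorem}\label{t k3}
There is a simply connected compact complex threefold $X'$ whose algebraic reduction is a fibration $f':X'\to\PP^1$, with general fibre bimeromorphic to a K3 surface of algebraic dimension $1$, such that neither $f'$, nor any of its base changes, has a relative algebraic reduction.
\end{theorem}

Taking $Y'=\PP^1\times\PP^{n-3}$, and since compact curves are algebraic, we get:

\begin{corollary}
All fibrations of all compact complex $n$-folds have relative algebraic reductions if and only if $n\le 2$.
\end{corollary}

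The other relative reductions do not extend beyond $\mathcal C$ either. The definitions are recalled in \S\ref{s other}.

\begin{theorem}\label{t other}
1. There is a fibration of a compact threefold over $\PP^1$, with all fibres but one isomorphic to the product of $\PP^1$ and an elliptic curve, which has no relative Albanese map and no relative MRC fibration.

2. There is a fibration of a compact sixfold over $\PP^1$, with all fibres but one isomorphic to a fixed K\"ahler manifold of algebraic dimension zero, which has no relative Kummer reduction and no relative semi-simple reduction.
\end{theorem}

There is, however, a case in which nothing needs to be assumed about $X$.

\begin{proposition}\label{p pos}
Let $f:X\to Y$ be any fibration. If the algebraic reduction of the general fibre is a variety of general type, then $f$ has a relative algebraic reduction.
\end{proposition}

When the general fibre reduces to a curve of genus at least $2$, a relative algebraic reduction therefore always exists. It can fail in genus $1$ by Theorem \ref{t tori}, and in genus $0$ by Theorem \ref{t k3}.

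\medskip

The proofs are elementary. The threefold $X$ combines two familiar ways of producing non-K\"ahler manifolds with trivial canonical bundle: principal torus bundles over a K3 surface (\cite{GP}), and suspensions of automorphisms (\cite{Ma}). Degenerations of K\"ahler surfaces whose special fibre has non-K\"ahler components are also classical, see \cite{N}. What matters here is to twist by a divisor contained in a single reducible fibre. This changes no other fibre, but forces the area of the curves in the nearby fibres to tend to infinity.

Two lemmas on volumes are proved in \S\ref{s vol}. Theorems \ref{t tori}, \ref{t k3} and \ref{t other} are proved in \S\ref{s tori}, \S\ref{s k3} and \S\ref{s other}, and Proposition \ref{p pos} in \S\ref{s pos}.

\section{Remarks on volumes of fibres.}\label{s vol}

We use the following consequence of Hironaka's flattening theorem (\cite{H}) and of the continuity of the volume in analytic families of cycles (\cite{BM}). Let $g:X\dashrightarrow A$ be a dominant meromorphic map of compact manifolds, with graph $\Gamma\subset X\times A$, and let $d:=\dim X-\dim A$. Then there are a constant $M$ and a dense Zariski open set $A^0\subset A$ such that, for $a\in A^0$, the fibre $\Gamma_a\subset X$ has pure dimension $d$ and volume at most $M$.

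\begin{lemma}\label{l bounded}
Let $g:X\dashrightarrow A$ and $d$ be as above. Let $U\subset X$ be open, and let $u:U\to B$ be a proper surjective holomorphic submersion with connected fibres of dimension $d$. Assume that, for $b$ in a dense subset of $B$, the map $g$ is constant on $u^{-1}(b)$ wherever it is defined. Then the volumes of all the fibres of $u$ are bounded.
\end{lemma}

\begin{proof}
Let $X_g\subset X$ be the dense Zariski open set where $g$ is holomorphic. Since $u$ is open, $dg$ vanishes on $\ker du$ at a dense set of points of $U\cap X_g$, and hence at all of them. Each $u^{-1}(b)\cap X_g$ is either empty, or connected and dense in $u^{-1}(b)$. So $g$ is constant on it.

Let $x\in U\cap X_g$ be such that $g(x)\in A^0$. The fibre of $u$ through $x$ is contained in $\Gamma_{g(x)}$, and so has volume at most $M$. Such points $x$ are dense in $U$, and $b\mapsto\vol(u^{-1}(b))$ is continuous.
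\end{proof}

\begin{lemma}\label{l diam}
Let $P\to X$ be a connected unramified covering of a compact manifold, with the lifted metric. There is $\varepsilon>0$ such that
\[
\vol(Z)\ge\varepsilon\cdot\operatorname{dist}_P(z,z')
\]
for every connected compact complex submanifold $Z\subset P$ of positive dimension, and all $z,z'\in Z$.
\end{lemma}

\begin{proof}
For $r>0$ small enough, each ball of radius $r$ in $P$ is mapped isomorphically onto a ball of $X$. By Lelong's lower bound for the volume of an analytic set, applied in finitely many charts of $X$, there is thus $v>0$ such that $\vol(Z\cap B(\zeta,r))\ge v$ for all $Z$ and all $\zeta\in Z$.

Let $\delta:=\operatorname{dist}_P(z,z')$. As $Z$ is connected, it contains a point at distance $2ri$ from $z$ for each integer $i$ with $0\le i\le\delta/2r$. The open balls of radius $r$ around these points are disjoint. Hence $\vol(Z)\ge v\delta/2r$.
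\end{proof}

The metric of $P$ is complete. So $\operatorname{dist}_P(z,z')\to\infty$ when $z$ stays in a compact set and $z'$ leaves every compact set. This is how the lemma will be applied.

\section{A threefold fibred in tori.}\label{s tori}

\subsection{An elliptic K3 surface.}

\begin{lemma}\label{l K3}
There is a projective K3 surface $S$, with an elliptic fibration $p:S\to\PP^1$ having a zero section, such that:

1. The fibre $S_0$ is reduced, with three components $D_0,D_+,D_-$, and the fibrewise inversion $\iota$ exchanges $D_+$ and $D_-$.

2. There is a section of infinite order whose translation $\varphi:S\to S$ preserves each of these components.
\end{lemma}

\begin{proof}
We use the standard facts on elliptic surfaces in \cite{SS}. The rational elliptic surface $\eta^2=\xi^3+t^3\xi+t^2$ has discriminant $t^4(4t^5+27)$, up to a constant. Its reducible fibres are one of type IV at $t=0$, and one of type III at $t=\infty$. By the Shioda--Tate formula, its Mordell--Weil rank is $8-2-1=5$.

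Let $S$ be its pull-back by a double cover $\PP^1\to\PP^1$ branched at two regular values. It is a K3 surface. We call $0$ one of the two points above $t=0$. The three components of $S_0$ are reduced and form a group $\Z/3$, on which $\iota$ acts by $-1$. This gives Claim 1. For Claim 2, take three times a section of infinite order.
\end{proof}

The automorphism $\varphi$ preserves the holomorphic $2$-form $\sigma$ of $S$. Indeed, over the regular values of $p$, this form is locally the product of a form on the base and a translation invariant form on the fibres.

\subsection{Construction of $X$.}\label{ss constr}

Put
\[
D:=D_+-D_-,\qquad L:=\OO_S(D).
\]
Let $s$ be a meromorphic section of $L$ with divisor $D$, and let $P$ be the complement of the zero section in $L$. Since $\varphi^*D=D$, there is a unique automorphism $\tilde\varphi$ of the line bundle $L$, lying over $\varphi$, such that $\tilde\varphi\circ s=s\circ\varphi$.

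Fix a Hermitian norm on $L$. For $q\in\C^*$ with $|q|<1$ small enough, $\gamma:=q\cdot\tilde\varphi$ satisfies
\[
c\,\|v\|\le\|\gamma v\|\le\tfrac12\|v\|\qquad(v\in L),
\]
for some $c>0$. The group generated by $\gamma$ thus acts freely and properly discontinuously on $P$, and each orbit meets the compact set $\{c\le\|v\|\le1\}$. We obtain a compact threefold
\[
X:=P/\langle\gamma\rangle .
\]
The composite $P\to S\to\PP^1$ is $\gamma$-invariant and has connected fibres. It induces a fibration $f:X\to\PP^1$.

Let $\lambda$ be the fibre coordinate in a local trivialisation of $L$. The form $\sigma\wedge d\lambda/\lambda$ is unchanged when $\lambda$ is multiplied by a local unit of $S$. It is therefore a global, nowhere vanishing, $\gamma$-invariant $3$-form on $P$. So $K_X$ is trivial.

Let $C\subset\PP^1$ be the set of regular values of $p$, and $U:=f^{-1}(C)$. Notice that $0\notin C$. Over $C$, the points of $P$ are written uniquely as $w\cdot s(x)$ with $w\in\C^*$, and in these coordinates
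\[
\gamma(x,w)=(\varphi(x),qw).
\]
For $y\in C$, the fibre $X_y$ is thus the quotient of the group $S_y\times\C^*$ by a translation. It is a complex torus, and an extension
\[
0\longrightarrow S_y\longrightarrow X_y\xrightarrow{\ u_y\ }E\longrightarrow0,\qquad E:=\C^*/q^{\Z}.
\]
The maps $u_y$ assemble into a proper submersion $u:U\to C\times E$. Each fibre of $u$ is the isomorphic image of one of the curves
\[
Z_{y,w}:=\{\,w\cdot s(x):x\in S_y\,\}\subset P,\qquad y\in C,\quad |q|<|w|\le1 .
\]

\subsection{The general fibre.}

\begin{lemma}\label{l a=1}
If $q$ is chosen outside a countable set, then $a(X_y)=1$ for all but countably many $y\in C$. For such $y$, the map $u_y$ is the algebraic reduction of $X_y$.
\end{lemma}

\begin{proof}
On the universal cover of $C$, write $S_y=\C/(\Z+\Z\tau(y))$ and $\varphi(z)=z+b(y)$, with $\tau$ and $b$ holomorphic. Put $\Lambda_y:=\Q+\Q\tau(y)$ and $q=e^{2\pi i\theta}$. With $w=e^{2\pi i\zeta}$, the torus $X_y$ is the quotient of the $(z,\zeta)$-plane by the lattice generated by
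\[
(1,0),\quad(\tau(y),0),\quad(0,1),\quad(b(y),\theta).
\]

Suppose that $a(X_y)=2$. Then $X_y$ is an abelian surface, and by Poincar\'e's reducibility theorem it has a one-dimensional subtorus which maps onto $E$. The Lie algebra of this subtorus is a line $z=\mu\zeta$. It contains lattice vectors whose second coordinates are nonzero integer multiples of $1$ and of $\theta$, respectively. So $\mu\in\Lambda_y$ and $\mu\theta-b(y)\in\Lambda_y$, whence
\begin{equation}\label{e alg}
b(y)\in\Lambda_y+\theta\Lambda_y .
\end{equation}

Our section has infinite order, so none of the countably many functions $b-r_1-r_2\tau$, with $r_i\in\Q$, vanishes identically. We can thus choose $y_1$ with $b(y_1)\notin\Lambda_{y_1}$. Only countably many $\theta$ satisfy \eqref{e alg} at $y_1$, and we exclude the corresponding values of $q$. Then none of the holomorphic functions
\[
b-r_1-r_2\tau-\theta(r_3+r_4\tau),\qquad r_i\in\Q,
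\]
vanishes at $y_1$. So \eqref{e alg} holds for at most countably many $y$. For all other $y$ we have $a(X_y)=1$, and $u_y$, which maps onto a curve with connected fibres, is the algebraic reduction.
\end{proof}

We fix such a $q$ from now on.

\subsection{Absence of a relative reduction.}

\begin{lemma}\label{l area}
The area of $u^{-1}(y,e)$ tends to infinity as $y\to0$, uniformly in $e\in E$.
\end{lemma}

\begin{proof}
Choose smooth points $x_0\in D_0$ and $x_+\in D_+$ of the reduced curve $S_0$. The map $p$ has local sections $x_0(y)$ and $x_+(y)$ through them. The section $s$ is holomorphic near both points, with $s(x_0)\ne0$ and $s(x_+)=0$.

Let $y\to0$, with $|q|\le|w|\le1$. The point $w\cdot s(x_0(y))$ stays in a compact subset of $P$. The point $w\cdot s(x_+(y))$ tends to the zero section of $L$, uniformly in $w$, and so leaves every compact subset of $P$. Both lie on the connected curve $Z_{y,w}$. By Lemma \ref{l diam}, $\vol(Z_{y,w})\to\infty$. This is the area of the corresponding fibre of $u$.
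\end{proof}

\begin{proposition}\label{p no}
Let $Y'\to\PP^1$ be a base change, and let $A\to Y'$ be a holomorphic map from a compact manifold of dimension $\dim Y'+1$. There is no dominant meromorphic map $g:X_{Y'}\dashrightarrow A$ over $Y'$.
\end{proposition}

\begin{proof}
Let $C'\subset Y'$ be the inverse image of $C$. The open subset $U':=U\times_CC'$ of $X_{Y'}$ has a proper submersion $u':U'\to C'\times E$, deduced from $u$.

Suppose that $g$ exists. Let $y'\in C'$ be general, with image $y\in C$. Then $g$ maps the fibre $X_y$ over $y'$ meromorphically onto a compact curve, which is algebraic. By Lemma \ref{l a=1}, this map is constant on the fibres of $u_y$. Lemma \ref{l bounded}, with $d=1$, shows that the fibres of $u'$ have bounded area.

The projection $X_{Y'}\to X$ is a holomorphic map of compact manifolds, so it multiplies areas by at most a constant. Every fibre of $u$ is the isomorphic image of a fibre of $u'$. The fibres of $u$ thus have bounded area, contrary to Lemma \ref{l area}.
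\end{proof}

\begin{proof}[Proof of Theorem \ref{t tori}]
Claim 2 is Lemma \ref{l a=1}, and Claim 3 follows from Proposition \ref{p no}.

Claim 1. We saw in \S\ref{ss constr} that $K_X$ is trivial. If a meromorphic function $h$ on $X$ were algebraically independent of $f$, the map $(f,h):X\dashrightarrow\PP^1\times\PP^1$ would be dominant, contrary to Proposition \ref{p no}. So $a(X)=1$. Having connected fibres, $f$ is the algebraic reduction.
\end{proof}

\begin{remark}
Over $C$, the map $u$ does reduce the general fibres. What is impossible is to compactify $C\times E$ in such a way that $u$ becomes meromorphic on $X$.
\end{remark}

\section{A simply connected threefold fibred in K3 surfaces.}\label{s k3}

We keep the notation of \S\ref{s tori}, and apply the Kummer construction to the fibres of $f$.

\begin{lemma}\label{l inv}
There is a holomorphic involution $j$ of $X$ over $\PP^1$ which acts as $-1$ on $X_y$, for each $y\in C$.
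\end{lemma}

\begin{proof}
Over $C$, put $j(w\cdot s(x)):=w^{-1}\cdot s(\iota x)$. Let $x_1\in S$ be arbitrary. Choose local frames $e$ of $L$ near $x_1$ and $e'$ near $\iota x_1$, and write $s=k\,e$ and $s=k'e'$, with $k,k'$ meromorphic. Then
\[
j(\lambda\, e(x))=\lambda^{-1}\,k(x)\,k'(\iota x)\,e'(\iota x).
\]
The function $k\cdot(k'\circ\iota)$ has divisor $D+\iota^*D=0$, so it is a unit. Hence $j$ extends to a holomorphic involution of $P$. From $\iota\varphi\iota=\varphi^{-1}$ we get $j\gamma j=\gamma^{-1}$, so $j$ descends to $X$. On $S_y\times\C^*$ it is the inversion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t k3}]
Let $X'$ be a desingularisation of $X/j$, and $f':X'\to\PP^1$ the induced fibration. Its generic fibre is bimeromorphic to the Kummer K3 surface of $X_y$. Generically finite maps preserve the algebraic dimension. So $a(X'_y)=1$ for general $y$, and $a(X')=1$. In particular, $f'$ is the algebraic reduction of $X'$.

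A relative algebraic reduction of $X'_{Y'}\to Y'$, composed with the double cover $X_{Y'}\dashrightarrow X'_{Y'}$, would be a map excluded by Proposition \ref{p no}.

It remains to see that $X'$ is simply connected. Let $C_1\subset C$ be a nonempty Zariski open set over which $f'$ is smooth, with fibres bimeromorphic to K3 surfaces. These fibres are simply connected, so $\pi_1(f'^{-1}(C_1))=\pi_1(C_1)$. This group maps onto $\pi_1(X')$, and is normally generated by small loops around the points of $\PP^1\setminus C_1$. It suffices to show that $f'$ has a local section at each point of $\PP^1$.

Since $p$ has a section and $P\to S$ is a submersion, every fibre of $f$ contains a point where $f$ is a submersion. So $f$ has local sections at each point of $\PP^1$, and they can be chosen not to lie in the indeterminacy set of $X\dashrightarrow X'$. Such a section gives a meromorphic section of $f'$ over a disc, which is then holomorphic.
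\end{proof}

\section{Albanese, Kummer and semi-simple reductions.}\label{s other}

When the fibre is a product with a torus, no automorphism is needed.

\begin{proposition}\label{p twist}
Let $\rho:F\to F'$ be a surjective holomorphic submersion of compact manifolds, with connected fibres of dimension $d>0$. Let $T$ be a complex torus of dimension $m>0$. There is a fibration $f:X\to\PP^1$ such that:

1. $X\setminus X_0\simeq F\times T\times(\PP^1\setminus\{0\})$ over $\PP^1\setminus\{0\}$.

2. No dominant meromorphic map $X\dashrightarrow A$ over $\PP^1$, with $A$ compact, induces $\rho\times\mathrm{id}_T$ on the general fibre, up to bimeromorphic equivalence.
\end{proposition}

\begin{proof}
Let $W$ be the blow-up of $F\times\PP^1$ at a point $(x_0,0)$, with exceptional divisor $D$. Let $s$ be the canonical section of $\OO_W(D)$, and $P$ the complement of the zero section in this line bundle. Write $T=(\C^*)^m/\Lambda$, with $\Lambda$ discrete. Then $P^+:=P\times(\C^*)^{m-1}$ is a principal $(\C^*)^m$-bundle over $W$, and $X:=P^+/\Lambda$ is a principal $T$-bundle over $W$. The section $(s,1)$ trivialises it off $D$. This gives Claim 1.

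Let $u:X\setminus X_0\to F'\times T\times(\PP^1\setminus\{0\})$ be the resulting submersion. Let $N$ be the fibre of $\rho$ through $x_0$, and choose $x_1\in N\setminus\{x_0\}$. For $y\ne0$, the connected submanifold
\[
Z_y:=\{(s(x,y),1):x\in N\}\subset P^+
\]
is mapped isomorphically onto a fibre of $u$. As $y\to0$, the point $(x_0,y)$ of $W$ tends to a point of $D$, and $(x_1,y)$ tends to a point outside $D$. So one point of $Z_y$ leaves every compact subset of $P^+$, while another converges. By Lemma \ref{l diam}, $\vol(Z_y)\to\infty$. Claim 2 now follows from Lemma \ref{l bounded}.
\end{proof}

We recall Fujiki's definitions. A manifold in $\mathcal C$ of dimension at least $2$ is \emph{simple} if its general point lies on no proper positive-dimensional subvariety. A manifold is \emph{semi-simple} if it has a generically finite cover in common with a product of simple manifolds. It is \emph{Kummer} if it is bimeromorphic to the quotient of a torus by a finite group. Every $G\in\mathcal C$ with $a(G)=0$ has a meromorphic fibration onto a semi-simple (resp.\ Kummer) manifold through which all other such fibrations factor. This is its \emph{semi-simple} (resp.\ \emph{Kummer}) \emph{reduction}: see \cite{F3} and \cite[\S7]{F2}, or the account in \cite[\S5]{Ca26}.

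\begin{proof}[Proof of Theorem \ref{t other}]
Claim 1. Apply Proposition \ref{p twist} with $F=\PP^1$, $F'$ a point, and $T$ an elliptic curve. The projection $\PP^1\times T\to T$ is both the Albanese map and the MRC fibration.

Claim 2. Let $T$ be a $2$-dimensional torus without curves, so that $T$ is simple. Let $M\in\operatorname{Pic}^0(T)$ have infinite order, and let $\rho:F:=\PP(\OO\oplus M)\to T$ be the projection.

We first check that $a(F)=0$. Let $\Sigma\subset F$ be one of the two natural sections. Since $a(\Sigma)=0$, a nonconstant meromorphic function on $F$ has, after subtraction of a constant, a nonzero order $k$ along $\Sigma$. Its leading coefficient is a nonzero meromorphic section of $M^{\pm k}$. As $T$ has no curves, this section trivialises $M^{\pm k}$, a contradiction.

So $G:=F\times T$ is K\"ahler, and $a(G)=0$. The torus $T\times T$ is both semi-simple and Kummer, and $G\to T\times T$ has fibres $\PP^1$. Each of the two reductions of $G$ is thus either this map, or a bimeromorphic map. We exclude the second possibility.

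A semi-simple manifold is not covered by curves: such a family would lift to a product of simple manifolds, and project to a covering family of curves in one of the factors. So $G$ is not semi-simple.

Suppose that $G$ is bimeromorphic to $T''/H$, with $T''$ a torus and $H$ finite. The induced map $T''\to T\times T$ is holomorphic, affine, surjective and $H$-invariant. Let $E''$ be the identity component of the kernel of its linear part; it is an elliptic curve. If $\ell$ is the linear part of an element of $H$, then $\ell-1$ maps $T''$ into $E''$. Since $a(T'')=a(G)=0$, this map is zero. So $H$ acts by translations, and the uniruled manifold $G$ is bimeromorphic to a torus, which is absurd.

Both reductions of $G$ are thus $\rho\times\mathrm{id}_T$, and Proposition \ref{p twist} applies.
\end{proof}

\section{Fibres whose functions come from tensors.}\label{s pos}

The argument of this section is the usual construction of the relative Iitaka fibration, applied to all tensor bundles.

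Let $F$ be a compact manifold, and $V=(\Omega^1_F)^{\otimes i}\otimes T_F^{\otimes j}$. Sending a generic $x\in F$ to the kernel of the evaluation map $H^0(F,V)\to V_x$ defines a meromorphic map $\Phi_{i,j}$ from $F$ to a Grassmannian. Let $t(F)$ be the largest dimension of the images of these maps. Clearly $t(F)\le a(F)$.

\begin{lemma}\label{l tensor}
Let $f:X\to Y$ be a fibration such that $t(X_y)=a(X_y)$ for general $y$. Then $f$ has a relative algebraic reduction.
\end{lemma}

\begin{proof}
Fix $(i,j)$. Let $\mathcal V$ be the corresponding tensor product of $\Omega^1_{X/Y}$ and its dual. By Grauert's theorem, $\mathcal E:=f_*\mathcal V$ is coherent. Let $r$ be the generic rank of the image of $f^*\mathcal E\to\mathcal V$. This image defines a meromorphic map
\[
\Phi:X\dashrightarrow\operatorname{Grass}_r(\mathcal E)
\]
over $Y$, where the space of rank $r$ quotients $\operatorname{Grass}_r(\mathcal E)$ is proper over $Y$.

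Over a dense Zariski open set $Y_{i,j}\subset Y$, the map $f$ is smooth, $\mathcal E$ is locally free and commutes with base change, and $\Phi$ restricts to the map $\Phi_{i,j}$ of $X_y$. Shrinking $Y_{i,j}$, we may assume that $\dim\Phi(X_y)$ is a constant $d_{i,j}$.

Choose $(i,j)$ with $d_{i,j}$ maximal. A general $y$ lies in all of these countably many open sets, so $d_{i,j}=t(X_y)=a(X_y)$. Let $g:X\dashrightarrow A$ be a smooth model of the Stein factorisation of $\Phi$. For general $y$, it maps $X_y$, with connected fibres, onto a Moishezon manifold of dimension $a(X_y)$. This is an algebraic reduction of $X_y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p pos}]
Let $F\dashrightarrow B$ be the algebraic reduction of a general fibre, with $B$ of general type and of dimension $a$. Choose $m$ such that $|mK_B|$ is birational. The sections of $mK_B$ pull back to holomorphic sections of $(\Omega^1_F)^{\otimes am}$, by Hartogs' theorem.

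If $s_1$ and $s_2\neq0$ are two of them, the value of $s_1/s_2$ at a generic $x\in F$ is the unique $c\in\C$ such that $s_1-cs_2$ vanishes at $x$. It is thus determined by $\Phi_{am,0}(x)$. Hence $t(F)\ge a$, and Lemma \ref{l tensor} applies.
\end{proof}

\section{Some questions.}

Each of our examples depends on a reducible fibre, so they do not answer the following.

\begin{question}
Does a submersion $f:X\to Y$ of compact manifolds, with connected fibres, always have a relative algebraic reduction?
\end{question}

For fibrations in surfaces, only the case $a(X_y)=1$ needs to be considered. If $\kappa(X_y)=1$, Lemma \ref{l tensor} applies. Tori and K3 surfaces give counterexamples. This leaves two classes.

\begin{question}
Does a relative algebraic reduction exist when the general fibre is bimeromorphic to a Kodaira surface, or to an elliptic Hopf surface?
\end{question}

\end{document}
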